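\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf A short proof of the extinction criteria for}
\medskip
\centerline{\Large\bf competing continuous-state population dynamics}

\bigskip\bigskip

\begin{quote}
\noindent{\bf Abstract}
For a competitive Lotka--Volterra type system driven by Brownian motions and spectrally positive stable random measures, Xiong, Yang and Zhou gave conditions under which the extinction probability is zero, one, or strictly in between. We give a short self-contained proof of all three of their theorems. One martingale inequality shows that the logarithm of each population follows its own compensator. Together with irreducibility, this reduces the theorems to elementary differential inequalities along a single path.
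\end{quote}

\section{Introduction and main result}

A population that tends to zero may reach zero in finite time (extinction) or stay positive forever (extinguishing). For continuous-state branching processes, Grey's condition \cite{Grey} decides between the two. Li, Yang and Zhou \cite{LYZ} treated nonlinear branching rates, and Ren, Xiong, Yang and Zhou \cite{RXYZ} treated a population suppressed by a second, autonomous one. Xiong, Yang and Zhou \cite{XYZ} then allowed each population to suppress the other. Mutually enhancing and predator--prey interactions have since been studied in \cite{XYZ2} and \cite{JXXY}. The principal tool in the work on two populations is a family of Foster--Lyapunov (Chen-type) criteria, with a test function designed for each conclusion.

The purpose of this paper is to reprove the results of \cite{XYZ} by a simpler method. The model is the system of stochastic differential equations
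\begin{equation}\label{sde}
\left\{
\begin{aligned}
X_t&=X_0-\int_0^t[a_1X_s^{p_1+1}+\eta_1X_s^{\theta_1}Y_s^{\kappa_1}]\dd s
+\int_0^t\sqrt{2a_2X_s^{p_2+2}}\,\dd B_1(s)\\
&\quad+\int_0^t\int_0^\infty\int_0^{a_3X_{s-}^{p_3+\alpha_1}}z\,\tilde N_1(\dd s,\dd z,\dd u),\\
Y_t&=Y_0-\int_0^t[b_1Y_s^{q_1+1}+\eta_2Y_s^{\theta_2}X_s^{\kappa_2}]\dd s
+\int_0^t\sqrt{2b_2Y_s^{q_2+2}}\,\dd B_2(s)\\
&\quad+\int_0^t\int_0^\infty\int_0^{b_3Y_{s-}^{q_3+\alpha_2}}z\,\tilde N_2(\dd s,\dd z,\dd u).
\end{aligned}
\right.
\end{equation}
The constants $X_0,Y_0,\kappa_i,\eta_i$ are positive, and $\theta_i,a_j,b_j,p_j,q_j$ are nonnegative with $a_2+a_3>0$ and $b_2+b_3>0$. The four noises are independent: $B_1,B_2$ are Brownian motions, and $\tilde N_1,\tilde N_2$ are compensated Poisson random measures of intensities $\dd s\,\mu_i(\dd z)\,\dd u$, where
\[
\mu_i(\dd z)=\frac{\alpha_i(\alpha_i-1)}{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}z^{-1-\alpha_i}\dd z,
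\qquad z>0,\quad 1<\alpha_i<2.
\]
The filtration satisfies the usual conditions. Solutions are understood as in \cite{XYZ}.

\begin{definition}\label{def}
Let $\sigma_n$ be the first time at which $X$ or $Y$ lies outside $(1/n,n)$, and let $\zeta:=\lim_n\sigma_n$. A c\`adl\`ag process $(X,Y)$ is a solution if \eqref{sde} holds on each $[0,\sigma_n]$ and, from time $\zeta$ on, the process is frozen at $(\limsup_nX_{\sigma_n-},\,\limsup_nY_{\sigma_n-})$.
\end{definition}

We keep the standing assumption of \cite{XYZ} that $(X,Y)$ is the unique solution and is strong Markov. There are no negative jumps, so if $\sigma_n<\infty$, then $(X_{\sigma_n},Y_{\sigma_n})\in(0,\infty)^2$, and $\sigma_n<\zeta$ by right continuity.

Denote by $\tau_0^-(X)$ and $\tau_0^-(Y)$ the hitting times of $0$, and by $\tau_0^-$ their minimum. Define $p,q\ge0$ and $a,b>0$ by
\[
\sum_{j=1}^3a_jx^{p_j}\sim ax^p\quad(x\downarrow0),\qquad
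\sum_{j=1}^3b_jy^{q_j}\sim by^q\quad(y\downarrow0),
\]
where $\sim$ means that the ratio tends to one. When $\theta_2<1$, put
\[
\gamma:=1-\theta_2,\qquad \beta_*:=\frac{\kappa_2}{q+\gamma}.
\]
In this notation, Theorems 1.2--1.4 of \cite{XYZ} read as follows.

\begin{theorem}\label{T1}
If $\theta_1\ge1$, then $\tau_0^-(X)=\infty$ a.s., and if $\theta_2\ge1$, then $\tau_0^-(Y)=\infty$ a.s. If $\theta_1\wedge\theta_2<1$, then $\PP\{\tau_0^-<\infty\}>0$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\theta_1\ge1>\theta_2$. Each of the following conditions implies $0<\PP\{\tau_0^-(Y)<\infty\}<1$:
\begin{itemize}
\item[\rm(a)] $\theta_1-1<\beta_*(q-\kappa_1)$;
\item[\rm(b)] $p<\beta_*q$;
\item[\rm(c)] $p=q=0$ and $b<\beta_*a$;
\item[\rm(d)] $\theta_1=1$, $q=\kappa_1$ and $b<\beta_*\eta_1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $\theta_1\ge1>\theta_2$. Condition {\rm(a)} below, together with either {\rm(b)} or {\rm(c)}, implies $\PP\{\tau_0^-(Y)<\infty\}=1$:
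\begin{itemize}
\item[\rm(a)] $\theta_1-1>\beta_*(q-\kappa_1)$;
\item[\rm(b)] $p>\beta_*q$;
\item[\rm(c)] $p=q=0$ and $b>\beta_*a$.
\end{itemize}
\end{theorem}

The proof in \cite{XYZ}, which is the only one known to us, uses five test-function criteria, a lemma excluding simultaneous extinction, a comparison theorem of Yamada--Watanabe type, and results imported from \cite{LYZ,RXYZ}. We use none of these. Our starting point is that the drift of $-\ln X$ is positive and, up to a constant factor, dominates the variance rate of $-\ln X$. Hence $-\ln X$ stays close to its integrated drift $I$, and likewise $-\ln Y$ stays close to its integrated drift $J$. Extinction means that $I$ or $J$ blows up in finite time. We obtain extinction from an inequality $J'\ge c\,\e^{\delta J}$, and survival by showing that $(I,J)$ cannot cross a line $J=\beta I$. The method also settles one of the critical cases left open in \cite{XYZ}; see Remark \ref{critical}.

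Several ingredients are borrowed. Taking logarithms and discarding the martingale part is standard for Lotka--Volterra models with environmental noise \cite{BMYY,HN}. There the martingale is compared with $t$, whereas here it is compared with the drift, which may degenerate or blow up. The logarithmic drifts without interaction appear in \cite{RXYZ}. Proposition \ref{track} is a version of the Dubins--Savage inequality \cite{DS}, and our only test function is the Gaussian barrier from Hopf's lemma \cite{Hopf}. Comparing $Y$ with $X^\beta$, and passing to arbitrary initial values by irreducibility, are ideas taken from \cite{XYZ}. A different pathwise approach, through an exact integrating factor, is used in \cite{JXXY} for a predator--prey model whose autonomous terms are multiplicative.

Section \ref{S2} relates $(X,Y)$ to $(I,J)$. Section \ref{S3} proves irreducibility and then the three theorems.

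\section{Pathwise criteria for the extinction behaviour}\label{S2}

For $x,y>0$ define
\[
F(x,y):=\sum_{j=1}^3a_jx^{p_j}+\eta_1x^{\theta_1-1}y^{\kappa_1},\qquad
G(x,y):=\sum_{j=1}^3b_jy^{q_j}+\eta_2y^{\theta_2-1}x^{\kappa_2}.
\]
For $t<\zeta$ write $F_t:=F(X_t,Y_t)$, $G_t:=G(X_t,Y_t)$ and
\[
U_t:=-\ln X_t,\quad V_t:=-\ln Y_t,\quad
I_t:=U_0+\int_0^tF_s\,\dd s,\quad J_t:=V_0+\int_0^tG_s\,\dd s.
\]
The processes $I$ and $J$ are continuous and increasing. Their limits as $t\uparrow\zeta$ are denoted by $I_\zeta$ and $J_\zeta$.

The measures $\mu_i$ satisfy $x^{\alpha_i}\int g(z/x)\mu_i(\dd z)=\int g(z)\mu_i(\dd z)$, and two integrations by parts give
\[
\int_0^\infty[z-\ln(1+z)]\mu_i(\dd z)
=\frac1{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}\int_0^\infty\frac{z^{1-\alpha_i}}{(1+z)^2}\,\dd z=1.
\]
It\^o's formula therefore yields $U_t=I_t-M_t$ for $t<\zeta$, where
\[
M_t:=\int_0^t\sqrt{2a_2X_s^{p_2}}\,\dd B_1(s)
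+\int_0^t\int_0^\infty\int_0^{a_3X_{s-}^{p_3+\alpha_1}}\ln\Big(1+\frac z{X_{s-}}\Big)\tilde N_1(\dd s,\dd z,\dd u).
\]
Put $k_i:=\int_0^\infty\ln^2(1+z)\mu_i(\dd z)<\infty$. When stopped at $\sigma_n\wedge n$, the process $M$ is a square integrable martingale, and
\begin{equation}\label{bracket}
\dd\langle M\rangle_t=(2a_2X_t^{p_2}+k_1a_3X_t^{p_3})\,\dd t\le(2+k_1)\,\dd I_t.
\end{equation}
The analogous statements hold for $V$ and $J$. From now on $C:=4+k_1+k_2$.

\begin{proposition}\label{track}
For any $c,\eps>0$, with probability at least $1-C/(c\eps)$ we have
\begin{equation}\label{tube}
|U_t-I_t|\le c+\eps(I_t-I_0)\quad\text{and}\quad|V_t-J_t|\le c+\eps(J_t-J_0)\qquad\text{for all }t<\zeta.
\end{equation}
\end{proposition}

\begin{proof}
Let $D_t:=c+\eps(I_t-I_0)$ and $T:=\inf\{t<\zeta:|M_t|>D_t\}$, with $\inf\emptyset=\infty$. Put $S:=T\wedge\sigma_n\wedge n$. Since $D^{-2}$ is continuous and decreasing, integration by parts gives $M_S^2D_S^{-2}\le\int_0^SD_t^{-2}\,\dd(M_t^2)$. Since $D^{-2}$ is also bounded, we may take expectations and use \eqref{bracket} to get
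\[
\PP\{T\le\sigma_n\wedge n\}\le\EE\big[M_S^2D_S^{-2}\big]
\le\EE\int_0^S\frac{\dd\langle M\rangle_t}{D_t^2}
\le\int_0^\infty\frac{(2+k_1)\,\dd r}{(c+\eps r)^2}=\frac{2+k_1}{c\eps}.
\]
Let $n\to\infty$, and add the corresponding bound for $V-J$.
\end{proof}

\begin{corollary}\label{crit}
\begin{itemize}
\item[\rm(i)] Almost surely, $X$ and $Y$ are bounded and $\tau_0^-=\zeta$. Almost surely on $\{\zeta<\infty\}$, at least one of $I_\zeta,J_\zeta$ is infinite, $X_\zeta=0$ iff $I_\zeta=\infty$, and $Y_\zeta=0$ iff $J_\zeta=\infty$.
\item[\rm(ii)] Almost surely on $\{\zeta=\infty\}$, we have $U_t\sim I_t\to\infty$ and $V_t\sim J_t\to\infty$ as $t\to\infty$.
\item[\rm(iii)] If $\eps>0$ and $U_0,V_0>C\eps^{-2}$, then the following event has positive probability:
\[
E_\eps:=\{|U_t-I_t|\le\eps I_t\text{ and }|V_t-J_t|\le\eps J_t\text{ for all }t<\zeta\}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
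Letting $c\to\infty$ in Proposition \ref{track}, we see that a.s., for every rational $\eps>0$, \eqref{tube} holds with some finite random $c$. The case $\eps=1/2$ reads
\[
\tfrac12(I_t-I_0)-c\le U_t-U_0\le\tfrac32(I_t-I_0)+c,\qquad t<\zeta.
\]
Thus $X$ is bounded. It tends to $0$ as $t\uparrow\zeta$ if $I_\zeta=\infty$, and it is bounded away from $0$ if $I_\zeta<\infty$. The same applies to $Y$ and $J$. If $\zeta<\infty$, the path leaves every compact subset of $(0,\infty)^2$ before $\zeta$, so $I_\zeta$ and $J_\zeta$ cannot both be finite. This proves (i).

If $\zeta=\infty$ and $I_\infty<\infty$, then $F_t\ge aX_t^p$ is bounded away from $0$, which contradicts $I_\infty<\infty$. Hence $I_\infty=\infty$ on $\{\zeta=\infty\}$, and likewise $J_\infty=\infty$. As $\eps$ is arbitrary in \eqref{tube}, (ii) follows.

For (iii), apply Proposition \ref{track} with $c=\eps(U_0\wedge V_0)$.
\end{proof}

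\section{Proofs of Theorems \ref{T1}--\ref{T3}}\label{S3}

\subsection{Preliminaries}

The next result lets us choose the initial values when proving that extinction or survival has positive probability.

\begin{proposition}\label{irr}
From any initial value, $W:=(U,V)$ visits any nonempty open set $O\subset\mathbb R^2$ before $\zeta$ with positive probability. Consequently, if one of the events $\{\zeta<\infty\}$, $\{\zeta=\infty\}$ has positive probability for every $W_0\in O$, then it has positive probability for every $W_0\in\mathbb R^2$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by the strong Markov property. For the first, assume $W_0\notin O$. Take a closed ball in $O$ with centre $w^*$ and radius $r>0$, and take $R>|W_0-w^*|$. For $\lambda>0$ set
\[
A:=\{w\in\mathbb R^2:r\le|w-w^*|\le R\},\qquad f(w):=\e^{-\lambda|w-w^*|^2/2}.
\]
Write $(x,y):=(\e^{-w_1},\e^{-w_2})$ and $\ell:=\ln(1+z)$. By It\^o's formula, $W$ has generator $\mathcal L=\mathcal L_1+\mathcal L_2$, where
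\[
\mathcal L_1f=F(x,y)\partial_1f+a_2x^{p_2}\partial_1^2f
+a_3x^{p_3}\int_0^\infty[f(w_1-\ell,w_2)-f(w)+\ell\,\partial_1f(w)]\mu_1(\dd z)
\]
and $\mathcal L_2$ is its analogue in the second coordinate. The function $\mathcal Lf$ is continuous, because $f$ is smooth with bounded derivatives and $k_1,k_2<\infty$. With $\xi:=w_1-w_1^*$ and $h:=\xi\ell-\ell^2/2$,
\begin{equation}\label{hopf}
\frac{\mathcal L_1f}{\lambda f}
=-\xi F(x,y)+a_2x^{p_2}(\lambda\xi^2-1)
+a_3x^{p_3}\Big[\int_0^\infty\frac{\e^{\lambda h}-1-\lambda h}{\lambda}\,\mu_1(\dd z)-\frac{k_1}2\Big].
\end{equation}
The integrand equals $\int_0^h(\e^{\lambda s}-1)\dd s$. For either sign of $h$ it is nonnegative and nondecreasing in $\lambda$, with limit at least $|h|$ as $\lambda\to\infty$. If $\xi\ne0$, then $\int|h|\,\dd\mu_1=\infty$, since $|h|\sim|\xi|z$ as $z\downarrow0$ and $\alpha_1>1$. So \eqref{hopf} is nondecreasing in $\lambda$, and since $a_2+a_3>0$, it tends to $\infty$ when $w_1\ne w_1^*$. The same holds in the second coordinate. The open sets $\{\mathcal Lf>0\}$ therefore increase with $\lambda$ and cover the compact set $A$. Hence we can fix $\lambda,\delta>0$ such that $\mathcal Lf\ge\delta$ on $A$.

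Let $T$ be the exit time of $W$ from the interior of $A$, and note that $T\le\sigma_n$ for large $n$. By Dynkin's formula,
\[
1\ge\EE f(W_{t\wedge T})\ge f(W_0)+\delta\,\EE[t\wedge T],\qquad t\ge0.
\]
Thus $T<\infty$ a.s., so $T<\zeta$ a.s., and $\EE f(W_T)\ge f(W_0)>\e^{-\lambda R^2/2}$. It follows that $|W_T-w^*|<R$ with positive probability. On this event $|W_T-w^*|\le r$, so $W_T\in O$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\theta_1\ge1$, then $F$ is bounded on bounded sets. Since $X$ and $Y$ are bounded,
\begin{equation}\label{Ifinite}
I_\zeta<\infty\quad\text{a.s. on }\{\zeta<\infty\}.
\end{equation}
By Corollary \ref{crit}(i), $\tau_0^-(X)=\infty$ a.s. The assertion for $\theta_2\ge1$ is symmetric.

For the last assertion we may assume $\theta_2<1$, with $\theta_1\ge0$ arbitrary. Let $4C<U_0<5C$ and $V_0>4C$, so that $\PP(E_{1/2})>0$. Consider a path in $E_{1/2}$ with $\zeta=\infty$. As long as $I_t\le6C$, we have $0<U_t\le9C$ and $V_t\ge J_t/2>0$, and hence
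\[
F_t\le c_1:=a_1+a_2+a_3+\eta_1\e^{9C},\qquad
G_t\ge c_2\e^{\gamma J_t/2}\quad\text{with }c_2:=\eta_2\e^{-9C\kappa_2}.
\]
The first bound shows that $I_t\le6C$ for all $t\le C/c_1$. The second then gives
\[
\frac{c_2C}{c_1}\le\int_0^{C/c_1}\e^{-\gamma J_t/2}\,\dd J_t\le\frac2\gamma\,\e^{-\gamma V_0/2}.
\]
This fails once $V_0$ exceeds a deterministic constant, and for such $V_0$ we have $E_{1/2}\subset\{\zeta<\infty\}$. So $\PP\{\zeta<\infty\}>0$ on a nonempty open set of initial values, and for all initial values by Proposition \ref{irr}. Since $\tau_0^-=\zeta$ a.s., the theorem follows.
\end{proof}

In the rest of the paper $\theta_1\ge1>\theta_2$, so that $\tau_0^-(Y)=\zeta$ a.s.

\subsection{Proof of Theorem \ref{T2}}

Conditions (a)--(d) enter only through the following comparison of $F$ and $G$.

\begin{lemma}\label{wedge}
Under the hypotheses of Theorem \ref{T2}, there are $0<\beta_0<\beta_1$ and $x_*\in(0,1)$ such that
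\[
G(x,x^s)<\beta_0F(x,x^s)\qquad\text{for }0<x<x_*,\quad\beta_0\le s\le\beta_1.
\]
\end{lemma}

\begin{proof}
Take $0<\beta_0<\beta_1<\beta_*$ and put $y=x^s$. As $x\downarrow0$, uniformly in $s\in[\beta_0,\beta_1]$,
\[
y^{-q}G(x,y)=b+o(1)+\eta_2x^{(q+\gamma)(\beta_*-s)}\longrightarrow b.
\]
On the other hand,
\[
y^{-q}F(x,y)\ge ax^{p-sq}+\eta_1x^{\theta_1-1-s(q-\kappa_1)}.
\]
Under (a) or (b), one of the two exponents on the right is negative at $s=\beta_*$. For $\beta_0$ close to $\beta_*$ it is negative on all of $[\beta_0,\beta_*]$, and the right side tends to $\infty$ uniformly. Under (c) or (d), one of the two terms is a constant larger than $b/\beta_*$, hence larger than $b/\beta_0$ for $\beta_0$ close to $\beta_*$. In each case the claim holds for small $x_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1} gives $\PP\{\zeta<\infty\}>0$, so it remains to show that $\PP\{\zeta=\infty\}>0$. With the constants of Lemma \ref{wedge}, choose $\beta\in(\beta_0,\beta_1)$ and $\eps\in(0,1/2)$ such that
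\begin{equation}\label{margin}
\beta_0<\beta\,\frac{1-\eps}{1+\eps}<\beta\,\frac{1+\eps}{1-\eps}<\beta_1.
\end{equation}
By Proposition \ref{irr} we may assume that $(U_0,V_0)$ lies in the nonempty open set defined by
\[
U_0,V_0>C\eps^{-2},\qquad \e^{-U_0/2}<x_*,\qquad V_0<\beta U_0.
\]
Then $\PP(E_\eps)>0$. On $E_\eps$ we have $U_t\ge U_0/2$, and so $X_t<x_*$, for all $t<\zeta$.

We claim that $J_t<\beta I_t$ for all $t<\zeta$ on $E_\eps$. The continuous function $J-\beta I$ is negative at time $0$. Suppose that it has a first zero $T<\zeta$. For $t$ in a short interval $[T',T]$, the ratio $J_t/I_t$ is close to $\beta$, so $V_t/U_t\in[\beta_0,\beta_1]$ by \eqref{margin} and the definition of $E_\eps$. Since $Y_t=X_t^{V_t/U_t}$, Lemma \ref{wedge} gives $G_t<\beta F_t$ on this interval. Hence $J_T-\beta I_T<J_{T'}-\beta I_{T'}<0$, a contradiction.

By the claim and \eqref{Ifinite}, both $I_\zeta$ and $J_\zeta$ are finite a.s.\ on $E_\eps\cap\{\zeta<\infty\}$. This event is therefore null by Corollary \ref{crit}(i), and $\PP\{\zeta=\infty\}\ge\PP(E_\eps)>0$.
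\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Here we need a comparison in the opposite direction.

\begin{lemma}\label{ratio}
Under the hypotheses of Theorem \ref{T3},
\[
\limsup_{(x,y)\to(0,0)}\frac{F(x,y)}{G(x,y)}<\frac{\gamma}{\kappa_2}.
\]
\end{lemma}

\begin{proof}
Under (c) we have $F\to a$, $G\ge b$ and $a/b<1/\beta_*=\gamma/\kappa_2$. Under (a) and (b), let $m:=x^{\beta_*}\vee y$. If $m=y$, then $G\ge bm^q$. Otherwise $x^{\kappa_2}=m^{q+\gamma}$ and $y<m$, so $G\ge\eta_2x^{\kappa_2}y^{-\gamma}\ge\eta_2m^q$. On the other hand, as $m\to0$,
\[
F=O\big(m^{p/\beta_*}+m^{(\theta_1-1)/\beta_*+\kappa_1}\big).
\]
Both exponents exceed $q$, by (b) and (a) respectively. Thus $F/G\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Corollary \ref{crit}(ii), a.s.\ on $\{\zeta=\infty\}$ we have $(X_t,Y_t)\to(0,0)$, $V_t\sim J_t\to\infty$ and
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\frac{U_t}{V_t}=\limsup_{t\to\infty}\frac{I_t}{J_t}\le\limsup_{t\to\infty}\frac{F_t}{G_t}.
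\end{equation}
By Lemma \ref{ratio}, the right side is less than $\gamma/\kappa_2$. Along such a path there are therefore $\delta>0$ and $t_0<\infty$ with
\[
G_t\ge\eta_2\e^{\gamma V_t-\kappa_2U_t}\ge\eta_2\e^{\delta J_t},\qquad t\ge t_0.
\]
Then $\eta_2(t-t_0)\le\int_{t_0}^t\e^{-\delta J_s}\,\dd J_s\le\delta^{-1}\e^{-\delta J_{t_0}}$ for all $t\ge t_0$, which is impossible. Hence $\zeta<\infty$ a.s.
\end{proof}

\begin{remark}\label{critical}
The threshold in Theorem \ref{T2}(d) is sharp when $p>\beta_*q$. More precisely, if
\[
\theta_1=1>\theta_2,\qquad q=\kappa_1,\qquad p>\beta_*q,\qquad b>\beta_*\eta_1,
\]
then $\tau_0^-(Y)<\infty$ a.s. This case is not covered by Theorem \ref{T3}.

To prove it, take $m$ as in Lemma \ref{ratio}. Then $F=\eta_1y^q+o(m^q)$, so $\limsup F/G\le\eta_1/b<1/\beta_*$ at the origin. On $\{\zeta=\infty\}$, \eqref{limsup} now gives $X_t^{\beta_*}/Y_t\to\infty$. Along the path we thus have, for large $t$, $m=X_t^{\beta_*}$, $F_t=O(m^q)$ and $G_t\ge\eta_2m^q(m/Y_t)^\gamma$. So $F_t/G_t\to0$, and the preceding proof applies from \eqref{limsup} onward.
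\end{remark}

\begin{thebibliography}{99}

\bibitem{BMYY} J. Bao, X. Mao, G. Yin and C. Yuan. Competitive Lotka--Volterra population dynamics with jumps. \emph{Nonlinear Anal.} 74 (2011), 6601--6616.

\bibitem{DS} L. E. Dubins and L. J. Savage. A Tchebycheff-like inequality for stochastic processes. \emph{Proc. Nat. Acad. Sci. U.S.A.} 53 (1965), 274--275.

\bibitem{Grey} D. R. Grey. Asymptotic behaviour of continuous time, continuous state-space branching processes. \emph{J. Appl. Probab.} 11 (1974), 669--677.

\bibitem{HN} A. Hening and D. H. Nguyen. Coexistence and extinction for stochastic Kolmogorov systems. \emph{Ann. Appl. Probab.} 28 (2018), 1893--1942.

\bibitem{Hopf} E. Hopf. A remark on linear elliptic differential equations of second order. \emph{Proc. Amer. Math. Soc.} 3 (1952), 791--793.

\bibitem{JXXY} L. Ji, J. Xiong, W. Xu and X. Yang. Extinction and extinguishment properties for a nonlinear predator-prey branching model. arXiv:2608.30178 (2026).

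\bibitem{LYZ} P.-S. Li, X. Yang and X. Zhou. A general continuous-state nonlinear branching process. \emph{Ann. Appl. Probab.} 29 (2019), 2523--2555.

\bibitem{RXYZ} Y.-X. Ren, J. Xiong, X. Yang and X. Zhou. On the extinction-extinguishing dichotomy for a stochastic Lotka--Volterra type population dynamical system. \emph{Stochastic Process. Appl.} 150 (2022), 50--90.

\bibitem{XYZ} J. Xiong, X. Yang and X. Zhou. Extinction behaviour for competing continuous-state population dynamics. arXiv:2412.00376 (2024).

\bibitem{XYZ2} J. Xiong, X. Yang and X. Zhou. Extinction behaviour for mutually enhancing continuous-state population dynamics. arXiv:2603.16190 (2026).

\end{thebibliography}

\end{document}
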